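\documentclass[leqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{constr}[thm]{Construction}

\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dis}{dis}

\begin{document}
\title{Isometry Group of Gromov--Hausdorff Space:\\ an Elementary Proof of Triviality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of Lowther's theorem that the Gromov--Hausdorff space has no isometries other than the identity. Comparing balls, we see that an isometry preserves the family of finite metric spaces, ordered by nonexpanding surjections. Counting steps in this order shows that it preserves the list of distances of each finite space. Doubling points then shows that it fixes a dense family of spaces.
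\end{abstract}

\section*{Introduction}

The isometry classes of nonempty compact metric spaces, with the Gromov--Hausdorff distance between them, form a metric space $\cM$ called the Gromov--Hausdorff space. This paper concerns its isometries, that is, the distance-preserving bijections of $\cM$ onto itself.

S.~Iliadis and N.~Schweber conjectured that the identity is the only such map. G.~Lowther outlined a proof in 2015~\cite{Lowther}. A.~O.~Ivanov and A.~A.~Tuzhilin corrected and completed his argument in~\cite{IT}, where the history of the problem is also told. Our aim is to obtain the same result by simpler means.

\begin{mainthm}
Every isometry of the Gromov--Hausdorff space is the identity.
\end{mainthm}

The proof in~\cite{IT}, which is the only complete earlier proof we know, first uses distances to simplexes to show that an isometry preserves the family of $n$-point spaces. This family is then described locally as a quotient of a cone in a normed space. Hausdorff measure, John's local version of the Mazur--Ulam theorem, and lifting of paths reduce the isometry to a permutation of the $n(n-1)/2$ distances. Finally, one computes the normalizer of $S_n$ in $S_{n(n-1)/2}$.

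From~\cite{Lowther,IT} we keep the general plan of showing that the one-point space is fixed, that finite spaces go to finite ones, and that a dense family of finite spaces is fixed. None of the tools just listed is needed. We start instead from E.~K.~Zagidulin's observation~\cite{Zagidulin}, made in a study of the centres of Gromov--Hausdorff balls, that inclusions of balls detect nonexpanding surjections. Section~\ref{sec:balls} proves the case we use and derives from it a metric characterization of finite spaces. Two further steps remain. In Section~\ref{sec:invariants} we lengthen the distances of a truncated space one at a time, and counting the moves shows that an isometry preserves the list of distances of every finite space. In Section~\ref{sec:completion} we apply this to a space with one point doubled. The new entries of the list tell us which distances are measured from that point, and this information determines a space whose distances are all different.

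The only results used without proof are the two textbook facts collected in Proposition~\ref{prop:basic}.

\section{Main Definitions and Preliminary Results}

All metric spaces are nonempty. We write $|xx'|$ for the distance between two points, $\#X$ for the cardinality of $X$, and $\Delta_1$ for the one-point space. Isometric compact spaces are regarded as the same point of $\cM$.

\subsection{Gromov--Hausdorff Distance}

A \emph{correspondence} between metric spaces $X$ and $Y$ is a set $R\subset X\times Y$ that projects onto both factors. Let $\cR(X,Y)$ be the set of all correspondences. The \emph{distortion} of $R$ is
$$
\dis R=\sup\Bigl\{\bigl||xx'|-|yy'|\bigr|:(x,y),(x',y')\in R\Bigr\}.
$$
We work with the doubled Gromov--Hausdorff distance $d=2d_{GH}$, which has the same isometries as $d_{GH}$.

\begin{prop}[{\cite[Theorems 7.3.25 and 7.3.30]{BBI}}]\label{prop:basic}
The function $d$ is a metric on $\cM$, and
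$$
d(X,Y)=\inf\bigl\{\dis R:R\in\cR(X,Y)\bigr\}.
$$
\end{prop}

In particular, $d(\Delta_1,X)=\diam X$. If $X$ and $Y$ are finite, then so is $\cR(X,Y)$, and the infimum is attained.

\subsection{Finite Spaces}

An \emph{edge} of a finite metric space $X$ is an unordered pair $\{x,x'\}$ of distinct points, and its \emph{length} is $|xx'|$. Let $\Sigma(X)$ be the sum of the lengths of all edges. We call $X$ \emph{scalene} if $\#X\ge3$ and no two edges have the same length.

\begin{constr}\label{constr:double}
Let $X$ be finite, let $x\in X$, and let $\e>0$ be smaller than the length of every edge. Add to $X$ a point $x^*$ with $|x^*x|=\e$ and $|x^*u|=|xu|$ for $u\in X\setminus\{x\}$. We say that the resulting metric space $X'$ is obtained by \emph{$\e$-doubling} of $x$. The graph of the map $X'\to X$ that sends $x^*$ to $x$ and fixes the other points has distortion $\e$, so $d(X',X)\le\e$.
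\end{constr}

The next fact is well known; compare~\cite{Rouyer}.

\begin{prop}\label{prop:dense}
Scalene spaces are dense in $\cM$.
\end{prop}

\begin{proof}
A compact space is within $d$-distance $2\e$ of any finite $\e$-net in it, as a nearest-point map shows. By doubling points, we approximate the net by a finite space with at least three points. Now add to the length of each edge a number from $[\e,2\e]$, choosing these numbers so that the new lengths are all different. The triangle inequalities are preserved, and the space moves by at most $2\e$.
\end{proof}

\subsection{Nonexpanding Surjections}

For $X,Y\in\cM$ we write $X\preceq Y$ if there is a surjection $\varphi\colon Y\to X$ that is \emph{nonexpanding}, i.e., $|\varphi(y)\varphi(y')|\le|yy'|$ for all $y,y'\in Y$. This is the analogue, for spaces without measure, of Gromov's Lipschitz order~\cite[Chapter~$3\frac12$]{Gromov}.

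\begin{prop}\label{prop:sum}
If $X$ and $Y$ are finite and $X\preceq Y$, then
$$
d(X,Y)\le\Sigma(Y)-\Sigma(X).
$$
In particular, if also $Y\preceq X$, then $X=Y$.
\end{prop}

\begin{proof}
Let $\varphi\colon Y\to X$ be a nonexpanding surjection. To each edge $\{y,y'\}$ of $Y$ assign the nonnegative number $|yy'|-|\varphi(y)\varphi(y')|$. The distortion of the graph of $\varphi$ does not exceed the sum of these numbers. This sum is at most $\Sigma(Y)-\Sigma(X)$, because every edge of $X$ is the image of an edge of $Y$.
\end{proof}

For a finite space $X$ and $r>0$, let $X^{+r}$ be the metric space obtained by adding $r$ to the length of every edge.

\begin{prop}\label{prop:plus}
Let $X$ be finite and $Y\in\cM$. If some $R\in\cR(Y,X^{+r})$ has $\dis R\le r$, then $X\preceq Y$.
\end{prop}

\begin{proof}
Let $(y,x),(y',x')\in R$, and let $|xx'|$ denote the original distance in $X$. If $x\ne x'$, then $|xx'|+r-|yy'|\le r$. Hence $|xx'|\le|yy'|$ in all cases. In particular, $y=y'$ forces $x=x'$, so $R$ is the graph of a nonexpanding surjection $Y\to X$.
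\end{proof}

\section{Inclusions of Balls in $\cM$}\label{sec:balls}

For $X\in\cM$ put $B_r(X)=\{Z\in\cM:d(X,Z)\le r\}$ and
$$
\cU(X)=\bigl\{Y\in\cM:B_r(X)\subset B_r(Y)\ \text{for some $r>0$}\bigr\}.
$$
The following proposition is a version of~\cite[Lemma~2]{Zagidulin} for balls in $\cM$. Its proof uses the same estimates and the same deformation of the metric.

\begin{prop}\label{prop:balls}
Let $X,Y\in\cM$.
\begin{enumerate}
\item\label{balls:1} If $X\preceq Y$, then $Y\in\cU(X)$.
\item\label{balls:2} If $Y\in\cU(X)$ and $Y$ is finite, then $X$ is finite and $X\preceq Y$.
\end{enumerate}
\end{prop}

\begin{proof}
(\ref{balls:1}) Let $\varphi\colon Y\to X$ be a nonexpanding surjection, and take $r>\diam Y$. For $Z\in\cM$ and $R\in\cR(X,Z)$, the pairs $(y,z)$ with $(\varphi(y),z)\in R$ form a correspondence between $Y$ and $Z$. Any two such pairs $(y,z)$ and $(y',z')$ satisfy
$$
|yy'|-|zz'|\le r,\qquad |zz'|-|yy'|\le|zz'|-|\varphi(y)\varphi(y')|\le\dis R.
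$$
Therefore $d(Y,Z)\le\max\{r,d(X,Z)\}$, and so $B_r(X)\subset B_r(Y)$.

(\ref{balls:2}) Let $B_r(X)\subset B_r(Y)$ with $r>0$. Given a finite set $A\subset X$, choose $\lambda>0$ such that $\lambda|aa'|\ge r$ for all distinct $a,a'\in A$. Let $Z$ be the set $X$ with the metric
$$
|xx'|+\min\bigl\{\lambda|xx'|,\,r\bigr\}.
$$
This metric is bi-Lipschitz equivalent to the original one, so $Z$ is compact. The identity correspondence gives $d(X,Z)\le r$, and hence $d(Y,Z)\le r$.

Distinct points $a,a'\in A$ are at distance $|aa'|+r$ in $Z$. If $\#A>\#Y$, then every correspondence between $Y$ and $Z$ relates two of them to the same point of $Y$. This gives $d(Y,Z)\ge r+\min_{a\ne a'}|aa'|>r$, a contradiction. Since $A$ was arbitrary, $X$ is finite, and we may take $A=X$. Then $Z=X^{+r}$, and the distance $d(Y,Z)\le r$ is attained by a correspondence. Proposition~\ref{prop:plus} yields $X\preceq Y$.
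\end{proof}

\begin{cor}\label{cor:finite}
A space $X\in\cM$ is finite if and only if $\cU(X)$ has nonempty interior in $\cM$.
\end{cor}

\begin{proof}
If $X$ is finite, then Propositions~\ref{prop:plus} and~\ref{prop:balls}(\ref{balls:1}) show that $\cU(X)$ contains every $Y$ with $d(Y,X^{+1})<1$. Conversely, if $\cU(X)$ has nonempty interior, then it contains a finite space by Proposition~\ref{prop:dense}, and $X$ is finite by Proposition~\ref{prop:balls}(\ref{balls:2}).
\end{proof}

\section{Invariants of Isometries of $\cM$}\label{sec:invariants}

From now on $f\colon\cM\to\cM$ is an arbitrary isometry. Everything proved for $f$ therefore holds for $f^{-1}$ as well.

\subsection{Invariance of Finiteness, Order, and Diameter}

\begin{prop}\label{prop:order}
The isometry $f$ maps the family of finite spaces onto itself. For finite $X$ and $Y$ we have $X\preceq Y$ if and only if $f(X)\preceq f(Y)$. Moreover, $f$ preserves diameters.
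\end{prop}

\begin{proof}
Since $f$ maps $B_r(X)$ onto $B_r(f(X))$ for all $X$ and $r$, it maps $\cU(X)$ onto $\cU(f(X))$. The first assertion now follows from Corollary~\ref{cor:finite}, and the second from Proposition~\ref{prop:balls}. The space $\Delta_1$ is the least finite space with respect to $\preceq$, so $f(\Delta_1)=\Delta_1$. Hence $f$ preserves $\diam X=d(\Delta_1,X)$.
\end{proof}

For a finite space $X$ and $s>0$, the \emph{truncation} $X_s$ is the set $X$ with the metric $\min\{|xx'|,s\}$.

\begin{cor}\label{cor:trunc}
For every finite $X$ and every $s>0$ we have $f(X_s)=f(X)_s$.
\end{cor}

\begin{proof}
Clearly $X_s\preceq X$ and $\diam X_s\le s$. If $\diam Z\le s$, then a nonexpanding surjection $X\to Z$ is also nonexpanding on $X_s$. Thus $X_s$ is the greatest element of the set $\{Z:Z\preceq X,\ \diam Z\le s\}$; a greatest element is unique by Proposition~\ref{prop:sum}. By Proposition~\ref{prop:order}, $f$ maps this set onto the corresponding set for $f(X)$ and preserves the order.
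\end{proof}

\subsection{Invariance of Edge Lengths}

\begin{thm}\label{thm:lengths}
For every finite space $X$, the spaces $X$ and $f(X)$ have the same edge lengths, counted with multiplicities. In particular, $\#f(X)=\#X$.
\end{thm}

\begin{proof}
Put $Y=f(X)$ and fix $s>0$. Call an edge of $X$ or $Y$ \emph{long} if its length is at least $s$. Let $e_1,\ldots,e_k$ be the long edges of $X$, and let $m$ be the number of long edges of $Y$. It suffices to prove that $k\le m$. Indeed, the same argument for $f^{-1}$ then gives $k=m$, and these numbers, known for all $s$, determine the multiplicity of each length.

Let $V$ be the set consisting of $0$, $s$, and the edge lengths of $X$ and $Y$. Choose $\e>0$ such that distinct elements of $V$ differ by at least $2\e$. For $i=0,\ldots,k$ define a space $A_i$ on the set $X$ by giving the edges $e_1,\ldots,e_i$ length $s$, giving the edges $e_{i+1},\ldots,e_k$ length $s-\e$, and leaving the other lengths unchanged.

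All edge lengths of $A_i$ lie in $[\e,s]$, and none exceeds the corresponding length in $X$. Let us check the inequality $|uv|\le|uw|+|wv|$ in $A_i$ for distinct $u,v,w$. If one of the two edges on the right is among $e_1,\ldots,e_k$, then the right-hand side is at least $(s-\e)+\e=s$. Otherwise the right-hand side is the same as in $X$, while the left-hand side is no larger than in $X$. So each $A_i$ is a metric space, and the identity maps give
$$
X_{s-\e}=A_0\preceq A_1\preceq\cdots\preceq A_k=X_s.
$$

All distances in these spaces belong to $V\cup\{s-\e\}$, and distinct elements of this set differ by at least $\e$. Hence a correspondence between $A_{i-1}$ and $A_i$ has distortion either $0$ or at least $\e$. The two spaces are not isometric, since $\Sigma(A_i)=\Sigma(A_{i-1})+\e$. Therefore $d(A_{i-1},A_i)\ge\e$.

By Proposition~\ref{prop:order} and Corollary~\ref{cor:trunc},
$$
Y_{s-\e}=f(A_0)\preceq f(A_1)\preceq\cdots\preceq f(A_k)=Y_s.
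$$
Applying Proposition~\ref{prop:sum} to each step of this chain and summing, we obtain
$$
k\e\le\sum_{i=1}^k d\bigl(f(A_{i-1}),f(A_i)\bigr)\le\Sigma(Y_s)-\Sigma(Y_{s-\e})=m\e.
$$
The last equality holds because no edge of $Y$ has length in $(s-\e,s)$. Thus $k\le m$.
\end{proof}

\section{Completion of the Proof of the Main Theorem}\label{sec:completion}

The list of edge lengths does not in general determine a finite metric space, so we pass to the lists seen from individual points. Both are familiar invariants in reconstruction problems; see~\cite{BK,MN}. For a point $x$ of an $n$-point scalene space, let $L(x)$ be the set of lengths of the edges containing $x$. As different edges have different lengths,
\begin{equation}\label{eq:stars}
\#L(x)=n-1\ge2,\qquad L(x)\cap L(x')=\bigl\{|xx'|\bigr\}\quad\text{for $x\ne x'$}.
\end{equation}

Let $X$ be an $n$-point scalene space and $Y=f(X)$. By Theorem~\ref{thm:lengths}, $Y$ is an $n$-point scalene space with the same edge lengths as $X$.

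\begin{lem}\label{lem:stars}
For every $x\in X$ there is $y\in Y$ with $L(y)=L(x)$.
\end{lem}

\begin{proof}
Let $V$ consist of $0$ and the common edge lengths of $X$ and $Y$. Choose $\e>0$ such that distinct elements of $V$ differ by more than $\e$. Let $X'$ be obtained from $X$ by $\e$-doubling of $x$, as in Construction~\ref{constr:double}, and put $Y'=f(X')$. By Theorem~\ref{thm:lengths}, $Y'$ has $n+1$ points and has two edges of length $t$ for each $t\in L(x)$.

Since $d(Y',Y)=d(X',X)\le\e$, there is $R\in\cR(Y',Y)$ with $\dis R\le\e$. All edges of $Y$ are longer than $\e$, so $R$ is the graph of a surjection $\varphi\colon Y'\to Y$. Exactly one point $y\in Y$ has two preimages, and every other point has one.

Take $t\in L(x)$ and an edge $\{u,v\}$ of $Y'$ of length $t$. The distance $|\varphi(u)\varphi(v)|$ belongs to $V$ and differs from $t$ by at most $\e$, so it equals $t$. Thus both edges of length $t$ in $Y'$ are mapped onto the unique edge of length $t$ in $Y$. This edge must contain $y$, because an edge not containing $y$ is the image of only one edge. We have shown that $L(x)\subset L(y)$, and both sets have $n-1$ elements.
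\end{proof}

By Lemma~\ref{lem:stars} there is a map $g\colon X\to Y$ with $L(g(x))=L(x)$ for all $x$. For $x\ne x'$, formula~\eqref{eq:stars} in $X$ gives
$$
L\bigl(g(x)\bigr)\cap L\bigl(g(x')\bigr)=\bigl\{|xx'|\bigr\}.
$$
The same formula in $Y$ shows first that $g(x)\ne g(x')$, and then that $|g(x)g(x')|=|xx'|$. Since $\#X=\#Y$, the map $g$ is an isometry of $X$ onto $Y$, that is, $f(X)=X$.

So $f$ fixes every scalene space. These spaces are dense in $\cM$ by Proposition~\ref{prop:dense}, and $f$ is continuous. Hence $f$ is the identity.\qed

\begin{thebibliography}{9}

\bibitem{BK}
M.~Boutin, G.~Kemper, \emph{On reconstructing $n$-point configurations from the distribution of distances or areas}, arXiv:math/0304192 (2003).

\bibitem{BBI}
D.~Burago, Yu.~Burago, S.~Ivanov, \emph{A Course in Metric Geometry}, Graduate Studies in Mathematics, vol.~33, Amer. Math. Soc., Providence, RI, 2001.

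\bibitem{Gromov}
M.~Gromov, \emph{Metric Structures for Riemannian and Non-Riemannian Spaces}, Progress in Mathematics, vol.~152, Birkh\"auser, Boston, 1999.

\bibitem{IT}
A.~O.~Ivanov, A.~A.~Tuzhilin, \emph{Isometry group of Gromov--Hausdorff space}, Mat. Vesnik \textbf{71} (2019), no.~1--2, 123--154; arXiv:1806.02100.

\bibitem{Lowther}
G.~Lowther, answer to a question of N.~Schweber on isometries of the Gromov--Hausdorff space, MathOverflow, 2015; cited after~\cite{IT}.

\bibitem{MN}
F.~M\'emoli, T.~Needham, \emph{Distance distributions and inverse problems for metric measure spaces}, arXiv:1810.09646 (2018).

\bibitem{Rouyer}
J.~Rouyer, \emph{Generic properties of compact metric spaces}, Topology Appl. \textbf{158} (2011), 2140--2147.

\bibitem{Zagidulin}
E.~K.~Zagidulin, \emph{Centres of balls in the Gromov--Hausdorff class. Uniqueness and stabilization}, arXiv:2612.33117 (2026).

\end{thebibliography}

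\end{document}
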